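\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\Htil}{\widetilde{H}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\qhat}{\widehat{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\height}{ht}

\title{Adaptive Row Sampling and a Short Proof of\\
Nearly-Linear Time Empirical Risk Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
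An instance of \emph{empirical risk minimization} (ERM) consists of compact convex
sets $K_1,\dots,K_m$ of constant dimension and total dimension $n$, a matrix
$A\in\R^{n\times d}$, and vectors $b,c$. The task is to solve
\[
\min_{\substack{x\in K_1\times\dots\times K_m\\ A^\top x=b}} c^\top x .
\]
Liu, Peng, Tang, Weng and Yang showed that this can be done to high accuracy in time
$\Otil(nd+d^6\sqrt n)$. We give a short, self-contained proof, which also improves the
bound to $\Otil(nd+d^3\sqrt n)\le\Otil(nd+d^5)$.

The algorithm is an interior point method that moves only a random sample of the blocks
in each step. A damping term reduces the centrality error of each block to a scalar
martingale whose variance over the entire run is small. The only data structure is a
tree that samples rows by squared length. No potential function, lazy approximation of
the iterates, heavy hitter sketch or leverage score maintenance is needed.
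\end{abstract}

\tableofcontents

\section{Introduction}

Many estimation tasks, including $\ell_p$ regression, logistic regression and support
vector machines, minimize a sum $\sum_{i=1}^m f_i(A_iy-c_i)$ over $y\in\R^d$, where each
$f_i$ is a convex function of a few variables. Following \cite{LSZ19,LPTWY25}, we study
this \emph{empirical risk minimization} (ERM) problem in the dual form
\begin{equation}\label{eq:erm}
\OPT=\min_{x\in K,\ A^\top x=b}c^\top x,\qquad K=K_1\times\dots\times K_m .
\end{equation}
Here $K_i\subseteq\R^{n_i}$ is compact and convex, $n=\sum_i n_i$, and
$A\in\R^{n\times d}$. The case of interest is $n_i=O(1)$ and $n\gg d$.

\subsection{ERM and Robust Interior Point Methods}

When the $K_i$ are intervals, \eqref{eq:erm} is a linear program. Cohen, Lee and Song
\cite{CLS21} sped up the $\Otil(\sqrt n)$-step interior point method (IPM) for linear
programs by sampling the step and controlling the resulting errors with a soft-max
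potential. Lee, Song and Zhang \cite{LSZ19} carried such \emph{robust} IPMs over to ERM.
Tall dense linear programs were then solved in nearly-linear time
\cite{BLSS20,BLLSSSW21}. Recently Jiang, Kyng and Z\"ocklein \cite{JKZ26} gave a
long-step method for linear programs that runs in matrix multiplication time
$n^{\omega+o(1)}$.

For tall instances of ERM, Liu, Peng, Tang, Weng and Yang \cite{LPTWY25} obtained the
bound $\Otil(nd+d^6\sqrt n)$. Their proof uses one soft-max potential for centrality and
another for the stability of the iterates. It maintains approximate slacks with heavy
hitters and samples the primal step from a sketch tree. Its main component maintains
leverage score overestimates under adaptive updates, which in turn needs a bound on the
conditioning of the Hessian along the central path. We know of no other proof of their
theorem. The related IPM of Jiang, Li, Sidford and Zhang \cite{JLSZ26} for two-sparse
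finite sums also uses a soft-max potential, heavy hitters and a dynamic sparsifier.

\subsection{Our Results}

We show that, of the components just listed, the sketch tree alone suffices. The access
model is that of \cite{LSZ19,LPTWY25} and is recalled in Section~\ref{sec:setup}. A
number $\rho\in(0,1]$ is a \emph{margin} for \eqref{eq:erm} if some feasible point has
distance at least $\rho$ from the boundary of $K$.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$ and $\kappa\ge1$, and consider a feasible instance of \eqref{eq:erm}
in which:
\begin{enumerate}
\item each $K_i\subseteq[-\kappa,\kappa]^{n_i}$ is given by a self-concordant barrier,
and $n_i\le C_K$ for a constant $C_K$;
\item the entries of $A,b,c$ have magnitude at most $\kappa$, and $A$ has rank $d$.
\end{enumerate}
There is a randomized algorithm with running time $\Otil(nd+d^3\sqrt n)$ that with high
probability returns $x\in\R^n$ and $z\in K$ such that
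\[
A^\top x=b,\qquad \|x-z\|_2\le\eps,\qquad \max\{c^\top x,\,c^\top z\}\le\OPT+\eps .
\]
If the algorithm is given a margin $\rho$, then also $x\in K$. Here $\Otil$ hides the
dependence on $C_K$ and factors polylogarithmic in $n,\kappa,1/\eps$ and, when a margin
is used, $1/\rho$.
\end{theorem}

The margin needs a comment, because \cite[Theorem 1]{LPTWY25} asserts both $x\in K$ and
$A^\top x=b$ without mentioning one. The proof there initializes with
\cite[Lemma D.2]{LSZ19}, which passes to an auxiliary program and yields a point of $K$
that satisfies the original equations approximately. Our point $z$ gives that guarantee
with no added hypothesis. Making both constraints exact, in time independent of the
margin, is impossible for any algorithm in the barrier oracle model; we prove this in
Appendix~\ref{sec:margin}. So the last clause of Theorem~\ref{thm:main} is a necessary
correction to the printed statement.

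Next we state the data structure. Given \emph{rates} $q\in\R^m_{\ge0}$, let
$p_i=\min\{1,q_i\}$. A \emph{sample with rates $q$} is a vector $w\in\R^m$ with
independent entries, where $w_i=1/p_i$ with probability $p_i$ and $w_i=0$ otherwise.

\begin{theorem}\label{thm:sampler}
Let $L\ge1$. There is a data structure that stores matrices $B_1,\dots,B_m$, each with
$O(1)$ rows and $d+1$ columns, is built in time $\Otil(md)$, and supports:
\begin{itemize}
\item $\textsc{Modify}(i,B)$: replace $B_i$ by a matrix $B$ of the same shape, in time
$\Otil(d)$.
\item $\textsc{Sample}(M,q_0)$, for $M\in\R^{(d+1)\times k}$, $k\le d$ and $q_0\ge0$:
list the nonzero entries of a sample with rates $q_i=\|B_iM\|_F^2+q_0$, in time
$\Otil(dk(1+\sum_{i=1}^m q_i))$.
\end{itemize}
Precisely, the interaction with any adaptive user who calls \textsc{Sample} at most $Q$
times can be coupled with an \emph{ideal} interaction, in which every answer is a fresh
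sample with the stated rates. Except with probability $O(Qmd)e^{-L}$, the two coincide
and the time bounds hold. Here $\Otil$ hides powers of $L$ and $\log m$.
\end{theorem}

We do not reprove the leverage score maintenance result \cite[Theorem 2]{LPTWY25}, since
our algorithm has no use for it.

\paragraph{Sources of the ideas.}
Sampling a step by its squared entries plus a uniform term is from \cite{CLS21}. The
blockwise centrality measure and the initialization by one artificial variable are as in
\cite{LSZ19}. Letting the iterate become slightly infeasible, correcting this in the next
step, and sampling the primal step are from \cite{BLSS20,BLNPSSSW20}.
Theorem~\ref{thm:sampler} is a small variant of the sketch tree of \cite{BLLSSSW21},
also used in \cite{LPTWY25,JKZ26}. Estimating leverage scores from the previous step's
approximate Hessian goes back to \cite{LS15}. Accumulated sampling error is treated as a
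martingale in recent work on semidefinite programming \cite{SDP26}, and martingales
interleaved with contractions are used for graph sparsification in \cite{PYZ26}.

We add two things. The first is the damped step of Section~\ref{sec:ipm} and its
analysis, which replace both potentials and all lazy updates. The second is the
observation that the tree which samples the step can also sample the Hessian.

\section{Preliminaries}

\subsection{General Notation}

For $i\in[m]=\{1,\dots,m\}$, we write $v_i\in\R^{n_i}$ and $A_i\in\R^{n_i\times d}$ for
the $i$-th \emph{block} of $v\in\R^n$ and of $A$. We let $\|v\|_H=(v^\top Hv)^{1/2}$.
Running times count exact operations on real numbers. In computations, matrix square
roots may be replaced by Cholesky factors. ``With high probability'' means with
probability $1-n^{-C}$ for any desired constant $C$. Throughout, $L\ge6$ is a
logarithmic parameter that is fixed in \eqref{eq:params}.

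\subsection{Approximations}

For numbers or symmetric matrices, $X\approx_\beta Y$ means
$e^{-\beta}Y\preceq X\preceq e^{\beta}Y$. If $\Htil\approx_{0.1}H\succ0$, then all
eigenvalues of $H^{1/2}\Htil^{-1}H^{1/2}$ are within $0.11$ of $1$. Hence
\begin{equation}\label{eq:precond}
\|H\Htil^{-1}u-u\|_{H^{-1}}\le0.11\,\|u\|_{H^{-1}}\qquad\text{for all }u .
\end{equation}

\subsection{Random Projections and Concentration}

We use four standard facts, none of which concerns dynamic data.

\begin{lemma}[Johnson--Lindenstrauss \cite{JL84}]\label{lem:jl}
For $\beta\in(0,1]$, a scaled Gaussian matrix $\Pi$ with $O(L/\beta^2)$ rows satisfies
$\|\Pi v\|_2^2\approx_\beta\|v\|_2^2$ for any fixed $v$, except with probability $e^{-L}$.
\end{lemma}

\begin{lemma}[Randomized Hadamard transform \cite{Sar06,Tro11b}]\label{lem:static}
Given $B\in\R^{n\times d}$, one can compute $\Htil\approx_{0.1}B^\top B$ with high
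probability in time $\Otil(nd+d^3)$.
\end{lemma}

\begin{lemma}[Freedman's inequality {\cite[Corollary 1.3]{Tro11a}}]\label{lem:freedman}
Let $Z_1,Z_2,\dots$ be martingale differences in $\R^k$. Suppose that always
$\|Z_j\|_2\le\beta$ and $\sum_j\E[\|Z_j\|_2^2\mid\text{past}]\le\beta^2$. Then, except
with probability $(k+1)e^{-L}$, all partial sums have norm at most $L\beta$.
\end{lemma}

\begin{lemma}[Leverage score sampling]\label{lem:chernoff}
Let $H_1,\dots,H_m\succeq0$ be $d\times d$ matrices with $H=\sum_iH_i\succ0$, and let $w$
be a sample with rates $q_i\ge400L\tr(H^{-1}H_i)$. Then $\sum_iw_iH_i\approx_{0.1}H$,
except with probability $2de^{-L}$.
\end{lemma}

Lemma~\ref{lem:chernoff} is the matrix Chernoff bound \cite[Theorem 1.1]{Tro12} with
relative error $0.09$. The matrices $w_iH^{-1/2}H_iH^{-1/2}$ with $q_i<1$ have norm at
most $1/(400L)$, and the others are deterministic and can be split into pieces of that
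size.

\section{Overview}

\subsection{IPM Setup}\label{sec:setup}

For a convex function $\phi$, write $\|v\|_x=\|v\|_{\nabla^2\phi(x)}$ and
$\|v\|_x^*=\|v\|_{\nabla^2\phi(x)^{-1}}$.

\begin{definition}
A \emph{$\nu$-self-concordant barrier} for a compact convex set $\mathcal K$ is a
function $\phi:\inte\mathcal K\to\R$ with positive definite Hessian that tends to
infinity at the boundary and satisfies $|\nabla^3\phi(x)[v,v,v]|\le2\|v\|_x^3$ and
$\|\nabla\phi(x)\|_x^*\le\sqrt\nu$ for all $x,v$. We always take $\nu\ge1$.
\end{definition}

\begin{lemma}[{\cite[Theorems 4.1.5, 4.1.6 and 4.2.7]{Nes04}}]\label{lem:sc}
Let $\phi$ be such a barrier, let $x\in\inte\mathcal K$, and let $\ell=\|\Delta\|_x<1$.
\begin{enumerate}
\item[(a)] $x+\Delta\in\inte\mathcal K$, and
$(1-\ell)^2\nabla^2\phi(x)\preceq\nabla^2\phi(x+\Delta)\preceq(1-\ell)^{-2}\nabla^2\phi(x)$.
\item[(b)] $\|\nabla\phi(x+\Delta)-\nabla\phi(x)-\nabla^2\phi(x)\Delta\|_x^*\le\ell^2/(1-\ell)$.
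\item[(c)] If $\|s+\nabla\phi(x)\|_x^*\le0.01$, then $s^\top(x-z)\le2\nu$ for all
$z\in\mathcal K$.
\end{enumerate}
\end{lemma}

Part (b) is obtained by integrating (a) along the segment from $x$ to $x+\Delta$.

Each $K_i$ is given by a $\nu_i$-self-concordant barrier $\phi_i$ with $\nu_i=O(1)$, whose
gradient and Hessian can be evaluated in constant time. We put
$\Phi(x)=\sum_i\phi_i(x_i)$ and $\nu=\sum_i\nu_i$, so that $m\le\nu=O(n)$. Norms with
subscript $x_i$ refer to $\phi_i$, and norms with subscript $x$ refer to $\Phi$.

The algorithms of \cite{LSZ19,LPTWY25} start from the minimizer of $\Phi$. We likewise
start from a point $x^\circ$ with $\|\nabla\phi_i(x_i^\circ)\|^*_{x_i^\circ}\le10^{-5}$
for all $i$. (The damped Newton method finds $x_i^\circ$ in $O(\log2\kappa)$ steps from
any point of $K_i$ at distance $1/\kappa$ or more from the boundary \cite{Nes04}.)

The \emph{central path} consists of the solutions, for $\tau>0$, of
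\[
A^\top x=b,\qquad s+\nabla\Phi(x)=0,\qquad s=\tau c-Ay .
\]
The objective on the path is within $O(\nu/\tau)$ of optimal. We follow the path for
$T=\Otil(\sqrt n)$ steps, each of which multiplies $\tau$ by $1+\Theta(1/\sqrt\nu)$.

\subsection{Overview of the IPM}

The slack $s$ is stored implicitly, as the pair $(y,\tau)$. A step changes it by a vector
$\delta$ of small constant norm, and the matching Newton change of $x_i$ is
$-\nabla^2\phi_i(x_i)^{-1}\delta_i$. We apply this change to a reweighted sample of the
blocks. If block $i$ is sampled at a rate somewhat above
$T(\|\delta_i\|^*_{x_i})^2+1/T$, then its sampling error has variance well below $1/T$
\emph{whatever $\delta_i$ is}. The errors of all $T$ steps together are then small, so we
never have to search for blocks that have drifted.

The difficulty is that errors are measured in the local norm at $x_i$. A move of length
$a$ can magnify the existing error by a factor of about $1+a$, and these factors
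compound. But the norm changes only when the block is sampled, and then we can afford to
compute its error. So each move of length $a$ also removes a $3a$ fraction of the error.
This damping is a small fraction of the move itself, and the next step absorbs its effect
on $A^\top x-b$.

\subsection{Overview of the Adaptive Sampler}

Each step needs a spectral approximation of $A^\top\nabla^2\Phi(x)^{-1}A$. This matrix
changes by a small factor per step, so the previous approximation $\Htil$ determines the
current leverage scores up to a constant. They are the squared lengths of the blocks of
$\nabla^2\Phi(x)^{-1/2}A\Htil^{-1/2}$. We need only to sample by these lengths, and a
sketch tree does so without listing them. Adaptivity causes no trouble, because the
distribution of the tree's output does not depend on the sketch as long as the sketch is
accurate.

A step thus moves $\Otil(\sqrt n+d)$ blocks at cost $\Otil(d)$ each, and samples
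$\Otil(d)$ blocks for the Hessian at cost $\Otil(d^2)$ each. The total is
$\Otil(nd+d^3\sqrt n)$.

\section{Damped Short-Step IPM for ERM}\label{sec:ipm}

In this section all samples are ideal, and we ignore the cost of drawing them.

\subsection{Formal Setup}

Let $T$ be the number of steps and let $C$ be a large constant. Set
\begin{equation}\label{eq:params}
\alpha=10^{-5},\qquad \eta=\frac{\alpha}{\sqrt\nu},\qquad N=T+d,\qquad
L=\lceil C\log(2nT)\rceil,\qquad \gamma=\frac{\alpha}{4L}.
\end{equation}
A \emph{state} is a tuple $(x,y,\tau,\Htil)$ with $x\in\inte K$. It determines
\[
s=\tau c-Ay,\qquad \mu=s+\nabla\Phi(x),\qquad r=A^\top x-b,
\]
the block-diagonal matrix $W=\nabla^2\Phi(x)^{-1}$ with blocks $W_i$, and
\[
H_i=A_i^\top W_iA_i,\qquad H=\sum_iH_i=A^\top WA,\qquad \sigma_i=\tr(H^{-1}H_i).
\]
Note that $\sum_i\sigma_i=d$ and $\|Wv\|_x=\|v\|_x^*$. The matrix
$H^{-1/2}A^\top W^{1/2}$ has orthonormal rows, and its $i$-th block of columns has
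squared Frobenius norm $\sigma_i$. Therefore
\begin{equation}\label{eq:proj}
\|A^\top v\|_{H^{-1}}\le\|v\|_x,\qquad
\|A_i^\top v_i\|_{H^{-1}}^2\le\min\{1,\sigma_i\}\,\|v_i\|_{x_i}^2 .
\end{equation}

\begin{definition}\label{def:centered}
A state is \emph{well-centered} if it satisfies:
\begin{enumerate}
\item (Centrality) $\|\mu_i\|_{x_i}^*\le0.01$ for all $i\in[m]$;
\item (Feasibility) $\|r\|_{H^{-1}}\le\alpha$;
\item (Approximation) $\Htil\approx_{0.1}H$.
\end{enumerate}
\end{definition}

\subsection{Short-Step Analysis}

One step of the method is as follows. Blocks with $w_i=0$ do not move, and the term
containing $f_i$ in line 4 is the damping.

\begin{framed}
\noindent\textbf{Algorithm 1:} $\textsc{ShortStep}(x,y,\tau,\Htil)$
\begin{enumerate}
\item Let $u=r+\eta A^\top W\nabla\Phi(x)$, \ $h=\Htil^{-1}u$, \ and \ $\delta=\eta s+Ah$.
\item Set $\tau^\new=(1+\eta)\tau$ and $y^\new=(1+\eta)y-h$, so that $s^\new=s+\delta$.
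\item Draw a sample $w$ with rates $q_i=N\gamma^{-2}(\|\delta_i\|_{x_i}^*)^2+1/N$.
\item Writing $f_i=\mu_i+(1-w_i)\delta_i$, set
\[
x_i^\new=x_i-w_iW_i\bigl(\delta_i+3\|\delta_i\|_{x_i}^*\,f_i\bigr).
\]
\item Draw a sample $w'$ with rates $q_i'=500L\tr(\Htil^{-1}H_i^\new)$, and set
$\Htil^\new=\sum_iw_i'H_i^\new$.
\end{enumerate}
\end{framed}

The main lemma of this section says that the method stays near the path.

\begin{lemma}[Path following]\label{lem:path}
Start from a well-centered state with $\|\mu_i\|_{x_i}^*\le5\alpha$ for all $i$, and
apply \textsc{ShortStep} $T$ times. Except with probability $O(nT)e^{-L}$, all the
resulting states are well-centered.
\end{lemma}

We prove it after three lemmas about a single step. Each of them assumes that the state
before the step is well-centered, and takes probabilities over that step only. Define
\[
\xi_i=|w_i-1|\,\|\delta_i\|_{x_i}^*,\qquad a_i=w_i\|\delta_i\|_{x_i}^*,\qquad
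\Delta_i=x_i^\new-x_i .
\]

\begin{lemma}[Step sizes]\label{lem:size}
The following hold.
\begin{enumerate}
\item[(a)] $\|\delta\|_x^*\le4\alpha$ and $\|A^\top W\delta-r\|_{H^{-1}}\le0.23\alpha$.
\item[(b)] $\E[\xi_i^2]\le\gamma^2/N$, and always $\xi_i\le\gamma$.
\item[(c)] Always $\|f_i\|_{x_i}^*\le0.02$, \ $a_i\le5\alpha$, and
$\|\Delta_i\|_{x_i}\le1.06a_i$. In particular $x^\new\in\inte K$ and
$H^\new\approx_{0.1}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\eta\|\nabla\Phi(x)\|_x^*\le\alpha$ and
$\eta\|\mu\|_x^*\le0.01\eta\sqrt m\le0.01\alpha$. So $\|u\|_{H^{-1}}\le2\alpha$ by
\eqref{eq:proj}, and $\|Hh-u\|_{H^{-1}}\le0.22\alpha$ by \eqref{eq:precond}. Since
$s=\mu-\nabla\Phi(x)$ and $\|Ah\|_x^*=\|Hh\|_{H^{-1}}$, we get
$\|\delta\|_x^*\le1.01\alpha+2.22\alpha$. The second bound follows from \eqref{eq:proj}
and the identity
\[
A^\top W\delta-r=\eta A^\top W\mu+(Hh-u).
\]

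(b) If $q_i\ge1$ then $\xi_i=0$. Otherwise $\E[(w_i-1)^2]\le1/q_i$ and
$|w_i-1|\le1/q_i$. Now use $q_i\ge N\gamma^{-2}(\|\delta_i\|_{x_i}^*)^2$ for the first
claim, and the AM--GM bound $q_i\ge2\|\delta_i\|_{x_i}^*/\gamma$ for the second.

(c) We have $\|f_i\|_{x_i}^*\le0.01+\xi_i$, \ $a_i\le\|\delta_i\|_{x_i}^*+\xi_i$, and
$\|\Delta_i\|_{x_i}\le a_i(1+3\|f_i\|_{x_i}^*)$. The last sentence follows from
Lemma~\ref{lem:sc}(a), applied to each block.
\end{proof}

The vector $f_i$ is the old centrality error plus the new sampling error. The next lemma
shows that the damping pays for both the curvature of $\phi_i$ and the change of norm.

\begin{lemma}[Damping]\label{lem:damp}
Always $\|\mu_i^\new\|_{x_i^\new}^*\le\max\{\|f_i\|_{x_i}^*,\,5\alpha\}$.
\end{lemma}

\begin{proof}
Line 4 says that $\nabla^2\phi_i(x_i)\Delta_i=-w_i\delta_i-3a_if_i$. By
Lemmas~\ref{lem:sc}(b) and \ref{lem:size}(c),
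\[
\mu_i^\new=\mu_i+\delta_i+\nabla^2\phi_i(x_i)\Delta_i+g=(1-3a_i)f_i+g
\qquad\text{with }\|g\|_{x_i}^*\le1.2a_i^2 .
\]
Passing to the norm at $x_i^\new$ by Lemma~\ref{lem:sc}(a) gives
\[
\|\mu_i^\new\|_{x_i^\new}^*\le\frac{(1-3a_i)\|f_i\|_{x_i}^*+1.2a_i^2}{1-1.06a_i}
\le\frac{1-1.8a_i}{1-1.06a_i}\,\max\{\|f_i\|_{x_i}^*,\,a_i\}.
\]
The last fraction is at most $1$, and $a_i\le5\alpha$.
\end{proof}

\begin{lemma}[Feasibility and approximation]\label{lem:feas}
Except with probability $O(d)e^{-L}$, the new state satisfies conditions 2 and 3 of
Definition~\ref{def:centered}. Moreover, always $\sum_iq_i'\le700Ld$.
\end{lemma}

\begin{proof}
Since $w_i$ has only one nonzero value, $\Delta_i=w_i\bar\Delta_i$ for a deterministic
vector $\bar\Delta_i$. Line 4 and Lemma~\ref{lem:size}(c) give
$\|\bar\Delta_i+W_i\delta_i\|_{x_i}\le0.06\|\delta_i\|_{x_i}^*$. Write
\[
r^\new=(r-A^\top W\delta)+A^\top(\bar\Delta+W\delta)+\sum_i(w_i-1)A_i^\top\bar\Delta_i .
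\]
By Lemma~\ref{lem:size}(a) and \eqref{eq:proj}, the first two terms have $H^{-1}$-norm at
most $0.23\alpha$ and $0.24\alpha$. For the third, the vectors
$Z_i=(w_i-1)H^{-1/2}A_i^\top\bar\Delta_i$ are independent with mean zero, and
$\|Z_i\|_2^2\le4\min\{1,\sigma_i\}\xi_i^2$ by \eqref{eq:proj}. So
Lemma~\ref{lem:size}(b) gives
\[
\|Z_i\|_2\le2\gamma,\qquad\sum_i\E\|Z_i\|_2^2\le4\gamma^2d/N\le(2\gamma)^2 .
\]
By Lemma~\ref{lem:freedman}, the third term has norm at most $2L\gamma=\alpha/2$, except
with probability $(d+1)e^{-L}$. In that case $\|r^\new\|_{H^{-1}}\le0.97\alpha$. Each
block moved by at most $6\alpha$, so $H^\new\succeq(1-6\alpha)^2H$ by
Lemma~\ref{lem:sc}(a). Hence
$\|r^\new\|_{(H^\new)^{-1}}\le0.97\alpha/(1-6\alpha)\le\alpha$, which is condition 2.

Next, $\Htil\approx_{0.2}H^\new$ by Lemma~\ref{lem:size}(c), so
$400L\sigma_i^\new\le q_i'\le700L\sigma_i^\new$. This bounds $\sum_iq'_i$, and condition
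3 follows from Lemma~\ref{lem:chernoff}.
\end{proof}

\subsection{Centrality Bounds}

It remains to add up the sampling errors of one block over time.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Stop the process at the first state that is not well-centered. Fix a block $i$, and let
$E_k=(\|\mu_i\|_{x_i}^*)^2$ be its squared error after $k$ steps. In the $k$-th step
define
\[
X_k=(\|f_i\|_{x_i}^*)^2-(\|\mu_i\|_{x_i}^*)^2=2(1-w_i)\,\mu_i^\top W_i\delta_i+\xi_i^2,
\]
and let $X_k=0$ if the process has already stopped. Then
$|X_k|\le0.02\xi_i+\xi_i^2\le\xi_i/2$. Conditioned on the past we have $\E[w_i]=1$, so
Lemma~\ref{lem:size}(b) gives
\[
|X_k|\le\gamma/2,\qquad 0\le\E[X_k\mid\text{past}]\le\gamma^2/N,\qquad
\E[X_k^2\mid\text{past}]\le\gamma^2/N .
\]
Since $T\le N$, Lemma~\ref{lem:freedman} applies to $X_k-\E[X_k\mid\text{past}]$ with
$\beta=\gamma$. So, except with probability $2e^{-L}$, the sums $S_k=X_1+\dots+X_k$
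satisfy $|S_k|\le L\gamma+\gamma^2\le\alpha/2$ for all $0\le k\le T$.

We have $E_0\le25\alpha^2$, and Lemma~\ref{lem:damp} says that
$E_k\le\max\{E_{k-1}+X_k,\,25\alpha^2\}$. By induction,
\[
E_k\le25\alpha^2+\max_{0\le j\le k}(S_k-S_j)\le25\alpha^2+\alpha<0.01^2
\]
for every state reached, including the one at which the process stops. Take a union bound
over the $m$ blocks, and over the $T$ steps in Lemma~\ref{lem:feas}. Outside these events
every state reached is well-centered, so the process never stops early.
\end{proof}

\section{Adaptive Sampler}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Take a balanced binary tree with leaf set $[m]$, and identify each node with the set $I$
of leaves below it. Let $\height(I)$ be the height of $I$, which is at most
$D=\lceil\log_22m\rceil$. Draw one matrix $\Pi=[\Pi_1\ \cdots\ \Pi_m]$ from
Lemma~\ref{lem:jl} with $\beta=1/D$, where $\Pi_i$ has one column for each row of $B_i$.
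Node $I$ stores
\[
Y_I=\sum_{i\in I}\Pi_iB_i .
\]
These matrices have size $\Otil(1)\times(d+1)$, and each $B_i$ appears in at most $D+1$
of them. This gives the time bounds for building the tree and for \textsc{Modify}.

\paragraph{Sampling.}
Consider a call $\textsc{Sample}(M,q_0)$, and let $q(I)=\sum_{i\in I}q_i$. Say that the
call is \emph{accurate} if $\|Y_IM\|_F^2+q_0|I|\approx_{1/D}q(I)$ for every internal node
$I$. Define
\[
\qhat(\{i\})=q_i\ \text{ at leaves},\qquad
\qhat(I)=e^{2\height(I)/D}\bigl(\|Y_IM\|_F^2+q_0|I|\bigr)\ \text{ at internal nodes}.
\]
Any one of these values can be computed in time $\Otil(dk)$. In an accurate call
$\qhat([m])\le e^3q([m])$, and a node $I$ with children $I_1,I_2$ satisfies
\[
\qhat(I_1)+\qhat(I_2)\le e^{(2\height(I)-1)/D}q(I)\le\qhat(I).
\]

Place a Poisson number of tokens, with mean $L\qhat([m])$, at the root. Independently of
the others, a token at $I$ moves to the child $I_j$ with probability
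$\qhat(I_j)/\qhat(I)$, and disappears with the remaining probability. (If these numbers
are not valid probabilities, the call aborts.) The ratios telescope, so a token reaches
leaf $i$ with probability $q_i/\qhat([m])$. By Poisson splitting, the leaves receive
independent Poisson numbers of tokens with means $Lq_i$. Thus each leaf is reached
independently, with probability $\pi_i=1-e^{-Lq_i}$.

Keep each reached leaf with probability $\min\{1,p_i/\pi_i\}$, and report $w_i=1/p_i$ for
the kept leaves. Leaf $i$ is then reported with probability $\min\{p_i,\pi_i\}$. By
concavity, $\pi_i\ge1-e^{-Lp_i}\ge p_i(1-e^{-L})$. So the answer to an accurate call is
within total variation distance $me^{-L}$ of a sample with rates $q$. Except with
probability $e^{-L}$ there are $O(L(1+q([m])))$ tokens, and each costs $\Otil(dk)$ time.

\paragraph{Adaptivity.}
The ideal interaction is independent of $\Pi$. Apply Lemma~\ref{lem:jl} to each of its
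calls, each internal node and each column of $M$. This shows that all of its calls are
accurate for $\Pi$, except with probability $Qmde^{-L}$. Now condition on $\Pi$ and run
the real interaction alongside the ideal one. As long as they agree, they make the same
next call. If that call is accurate, the two answers can be coupled to agree except with
probability $me^{-L}$. A union bound completes the proof.
\end{proof}

\section{Implementation and Runtime Analysis}

\subsection{Implementing a Step}

\begin{lemma}\label{lem:time}
If $\sqrt m\le T=\Otil(\sqrt n)$, then with high probability the $T$ steps of
Lemma~\ref{lem:path} can be carried out in time $\Otil(nd+d^3\sqrt n)$.
\end{lemma}

\begin{proof}
We store the state, the vector
$u=\sum_iA_i^\top(x_i+\eta W_i\nabla\phi_i(x_i))-b$, and the data structure of
Theorem~\ref{thm:sampler} for the matrices $B_i=W_i^{1/2}[A_i\ \ c_i]$. These take time
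$\Otil(nd)$ to set up, and time $\Otil(d)$ to update when one block $x_i$ changes. The
vectors $s,\mu,\delta$ are never written down; any one block of them can be computed in
time $O(d)$. By Theorem~\ref{thm:sampler} and Lemma~\ref{lem:path}, we may assume that
the run coincides with an ideal run in which all states are well-centered.

Lines 1 and 2 take time $O(d^3)$. Since $\delta=A(h-\eta y)+\eta\tau c$, the samples in
lines 3 and 5 are given by the calls
\[
\textsc{Sample}\left(\frac{\sqrt N}{\gamma}
\begin{bmatrix}h-\eta y\\ \eta\tau\end{bmatrix},\ \frac1N\right)
\qquad\text{and}\qquad
\textsc{Sample}\left(\sqrt{500L}\begin{bmatrix}\Htil^{-1/2}\\0\end{bmatrix},\ 0\right),
\]
made before and after the updates of line 4, respectively. By Lemma~\ref{lem:size}(a),
the rates of the first call sum to at most $256L^2N+m/N=\Otil(\sqrt n+d)$. So lines 3 and
4 take time $\Otil(d\sqrt n+d^2)$. By Lemma~\ref{lem:feas}, the rates of the second call
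sum to $\Otil(d)$, so line 5 takes time $\Otil(d^3)$. Multiplying by $T$ gives the claim.
\end{proof}

\subsection{Initial and Final Point}

We first solve instances in which the starting point $x^\circ$ is feasible.

\begin{lemma}\label{lem:centeredstart}
Suppose that $A^\top x^\circ=b$, and that we know $U\ge1$ with
$|c^\top(z-x^\circ)|\le U$ for all $z\in K$. Then for $\eps\in(0,1)$ we can find, with
high probability, $z\in K$ with $A^\top z=b$ and $c^\top z\le\OPT+\eps$. The time is
$\Otil(nd+d^3\sqrt n)$, where $\Otil$ hides powers of $\log(nU/\eps)$.
\end{lemma}

\begin{proof}
Start with $x=x^\circ$, $y=0$, $\tau=\alpha/U$, and $\Htil$ obtained by applying
Lemma~\ref{lem:static} to $W^{1/2}A$. By Lemma~\ref{lem:sc}(a), $K$ contains the unit
$\|\cdot\|_x$-ball around $x$, so $\|c\|_x^*\le U$. Hence $\|\mu_i\|_{x_i}^*\le2\alpha$
and $r=0$, and Lemmas~\ref{lem:path} and \ref{lem:time} apply. After
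$T=\lceil2\eta^{-1}\log(3\nu U/(\alpha\eps))\rceil$ steps we have a well-centered state
with $\tau\ge3\nu/\eps$. All notation below refers to this state.

It remains to remove the residual. We have $\Htil=A^\top W'A$, where $W'$ has blocks
$w_i'W_i$ and $w'$ is the last sample drawn. By Markov's inequality,
$\max_iw_i'\le e^L$ except with probability $me^{-L}$. Starting from $z=x$, repeat
\[
z\leftarrow z-WA\Htil^{-1}(A^\top z-b)
\]
$L$ times. By \eqref{eq:precond}, each repetition has $\|\cdot\|_x$-length at most
$1.11\|A^\top z-b\|_{H^{-1}}$ and multiplies $\|A^\top z-b\|_{H^{-1}}$ by at most $0.11$.
So $z$ moves by at most $2\alpha$ in total. Then apply the update once more with $W'$ in
place of $W$, which makes $A^\top z=b$ exactly. If $g=\Htil^{-1}(A^\top z-b)$ before this
last move, its squared length is
\[
\sum_i(w_i')^2\,g^\top H_ig\le e^L\,g^\top\Htil g
\le e^{L+0.1}(0.11)^{2L}\alpha^2\le\alpha^2 .
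\]
Thus $\|z-x\|_x\le3\alpha$, and so $z\in K$. These updates take time $\Otil(nd+d^3)$.

Finally, let $x^*$ be optimal. Since $A^\top(z-x^*)=0$, Lemma~\ref{lem:sc}(c) gives
\[
\tau c^\top(z-x^*)=s^\top(z-x)+\sum_is_i^\top(x_i-x_i^*)
\le1.01\sqrt\nu\cdot3\alpha+2\nu\le3\nu\le\tau\eps.\qedhere
\]
\end{proof}

\subsection{Overall Runtime Analysis}

One extra variable reduces the general case to Lemma~\ref{lem:centeredstart}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate the instance so that $x^\circ=0$. Then $\|z\|_2$ and $|c^\top z|$ are at most
$V=2\kappa^2n$ for all $z\in K$. Let $\lambda=\eps/(6V)$. If a margin $\rho$ is given,
put $\beta=\zeta=\lambda\rho/V$. Otherwise put $\beta=0$ and $\zeta=\lambda$. With
$P=6V/\zeta$, consider the program
\begin{equation}\label{eq:lift}
\min\ c^\top z+P(1+\beta-\theta)\qquad\text{subject to}\qquad
A^\top z=\theta b,\quad z\in K,\quad|\theta|\le1+\beta .
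\end{equation}
Give the new block $\theta$ the $2$-self-concordant barrier
$-\log((1+\beta)^2-\theta^2)$, which is minimized at $0$. The origin is feasible for
\eqref{eq:lift}, and the constraint matrix still has rank $d$. So
Lemma~\ref{lem:centeredstart} applies with $U=V+2P$.

We claim that the value of \eqref{eq:lift} is at most $\OPT+3\lambda V$. Let $x^*$ be
optimal for \eqref{eq:erm}. If $\beta=0$, the point $(x^*,1)$ proves the claim. Otherwise
let $\bar x$ be a feasible point with margin $\rho$, and let
$x'=(1-\lambda)x^*+\lambda\bar x$. By convexity $K$ contains the ball of radius
$\lambda\rho$ around $x'$, and $\|\beta x'\|_2\le\lambda\rho$. So
$((1+\beta)x',1+\beta)$ is feasible for \eqref{eq:lift}. Its cost is at most
$\OPT+2\lambda V+\beta V$, and $\beta\le\lambda$.

Solve \eqref{eq:lift} to accuracy $\lambda V$, in time $\Otil(nd+d^3\sqrt n)$. This gives
a feasible pair $(z,\theta)$ with
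\[
c^\top z+P(1+\beta-\theta)\le\OPT+4\lambda V .
\]
It follows that $c^\top z\le\OPT+4\lambda V$ and $0\le1+\beta-\theta\le6V/P=\zeta$. In
particular $|\theta-1|\le\lambda$, so $|1/\theta-1|\le2\lambda$. Return $z$ and
$x=z/\theta$. Then $A^\top x=b$, $\|x-z\|_2\le2\lambda V\le\eps$, and
$c^\top x\le\OPT+6\lambda V=\OPT+\eps$. If a margin was given then $\theta\ge1$, so $x$
lies on the segment from $0$ to $z$ and belongs to $K$.
\end{proof}

\appendix

\section{Exact Feasibility Requires a Margin}\label{sec:margin}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It shows that the last
clause of the theorem needs a margin, and that the running time must depend on it.

\begin{lemma}
There are feasible instances $\mathcal I(\theta,\rho)$, for $\theta\in(0,1)$ and
$0\le\rho<\min\{\theta,1-\theta\}$, with $n=2$, $d=1$, $\kappa=5$, $\nu=O(1)$, and margin
$\rho$ when $\rho>0$, such that the following holds. Fix $Q$ and a randomized algorithm
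that makes at most $Q$ queries for values and derivatives of the barriers. For almost
every $\theta$, the probability that it outputs $x\in K$ with $A^\top x=b$ is zero at
$\rho=0$, and tends to zero as $\rho\to0$.
\end{lemma}

\begin{proof}
For $a\in(0,1)$ we build a barrier on $[a,5]$ that reveals only finitely many binary
digits of $a$ per query. For $j\ge0$ let $t_j=2^{-j}(\lfloor2^ja\rfloor+3)$. Then
\[
t_0=3,\qquad 2\cdot2^{-j}<t_j-a\le3\cdot2^{-j},\qquad t_j-t_{j+1}\ge2^{-j}.
\]
Fix a smooth nondecreasing map of $[0,1]$ onto itself that is constant near both ends and
has slope at most $2$. Set $\ell(t_j)=2^{-j}$, and interpolate on each $[t_{j+1},t_j]$ by
a rescaled copy of this map. On $[3,5)$, let $\ell$ be a fixed smooth positive
$1$-Lipschitz function that equals $1$ near $3$ and $5-t$ near $5$. Then $\ell$ is smooth
and $1$-Lipschitz on $(a,5)$, and is within a constant factor of the distance to
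$\{a,5\}$.

Define $\phi$ by $\phi''=\ell^{-2}$ and $\phi(3)=\phi'(3)=0$. Then
$|\phi'''|\le2(\phi'')^{3/2}$, $|\phi'|=O(1/\ell)$, and $\phi$ tends to infinity at both
ends. So $\phi$ is an $O(1)$-self-concordant barrier with minimizer $3$. The answer to a
query at any $t\ne a$, including the answer ``outside the domain'', is determined by $t$
and finitely many leading digits of $a$.

Let $\mathcal I(\theta,\rho)$ have $K_1=[\theta-\rho,5]$ and $K_2=[1-\theta-\rho,5]$ with
these barriers, the constraint $x_1+x_2=1$, and $c=0$. Every feasible point has
$|x_1-\theta|\le\rho$. Fix the random choices of the algorithm. Call an irrational
$\theta$ \emph{exposed} if the run on $\mathcal I(\theta,0)$ queries $\phi_1$ at
$\theta$, queries $\phi_2$ at $1-\theta$, or outputs $x_1=\theta$. The run up to the
first such event is determined by finitely many digits of $\theta$. These digits and the
time of the event determine $\theta$, so only countably many $\theta$ are exposed. By
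Fubini's theorem, almost every $\theta$ is exposed with probability zero.

If an irrational $\theta$ is not exposed, then the run on $\mathcal I(\theta,\rho)$ is the
same for all sufficiently small $\rho\ge0$. Its output has $x_1\ne\theta$, so it is
infeasible for all sufficiently small $\rho\ge0$. The lemma follows by bounded
convergence.
\end{proof}

\end{document}
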